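\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\wM}{\widetilde M}
\newcommand{\lv}{\lVert}
\newcommand{\rv}{\rVert}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
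\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Sym}{Sym}

\title{Sharp spectral $L^2$ Fr\"olicher inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a normal covering of a compact Hermitian manifold, we obtain the $L^2$ Fr\"olicher inequality as the limit of the inequality $N^k(c\prod\lambda_p)\le\sum_{p+q=k}N^{p,q}(\lambda_p)$ between the spectral density functions of the Hodge and Dolbeault Laplacians. The constant $c$ does not depend on the covering. When the $L^2$ Fr\"olicher inequality is an equality, the reciprocals of the Novikov--Shubin invariants satisfy a Fr\"olicher inequality of their own. Coverings of nilmanifolds show that the resulting exponent $k+1$ is optimal in every degree $k$, and a threefold shows that the equality assumption cannot be dropped. We also prove that equality in the $L^2$ Angella--Tomassini inequality is equivalent to a reduced $L^2$-$\del\delbar$-Lemma.
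\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of a compact complex manifold $M$ are bounded by its Hodge numbers through the classical inequality of Fr\"olicher \cite{Fro}. Bei and Piovani \cite[Theorem 1.1]{BP} extended it to every normal $\Gamma$-covering $\wM\to M$, in the form
\begin{equation}\label{eq BP}
b^k_\Gamma(M)\le\sum_{p+q=k}h^{p,q}_{\delbar,\Gamma}(M).
\end{equation}
The two sides are the von Neumann dimensions of the kernels of the Hodge and Dolbeault Laplacians of $\wM$. In this paper we extend \eqref{eq BP} from the kernels to the whole spectrum near zero, and we determine, degree by degree, the loss in the spectral parameter that this requires.

We first describe the setting. Let $n$ be the complex dimension of $M$, fix a Hermitian metric $g$ on $M$ and lift it to $\wM$. Put $\Delta:=dd^*+d^*d$ and $\square:=\delbar\delbar^*+\delbar^*\delbar$. Their \emph{spectral density functions} are
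\[
N^k(\lambda):=\dim_\Gamma\im\chi_{[0,\lambda]}(\Delta|_{L^2\Lambda^k}),\qquad
N^{p,q}(\lambda):=\dim_\Gamma\im\chi_{[0,\lambda]}(\square|_{L^2\Lambda^{p,q}}),
\]
and \eqref{eq BP} compares their values at $\lambda=0$. Let $F^k(\lambda)$ be the $\Gamma$-dimension of the space of $d^*$-closed $k$-forms in $\im\chi_{(0,\lambda]}(\Delta)$, and define $F^{p,q}(\lambda)$ in the same way from $\delbar^*$ and $\square$. Then
\begin{equation}\label{eq splitting}
N^k=b^k_\Gamma+F^k+F^{k-1},\qquad N^{p,q}=h^{p,q}_{\delbar,\Gamma}+F^{p,q}+F^{p,q-1}.
\end{equation}
We also set
\[
r^k_\Gamma:=\sum_{j=0}^k(-1)^{k-j}\Big(\sum_{p+q=j}h^{p,q}_{\delbar,\Gamma}-b^j_\Gamma\Big),\qquad
I_k:=\{p:\ 0\le p\le n,\ 0\le k-p<n\},
\]
so that $r^k_\Gamma+r^{k-1}_\Gamma$ is the difference between the two sides of \eqref{eq BP}. Sums and products over $p+q=k$ always range over $0\le p,q\le n$.

The proof of \eqref{eq BP} in \cite{BP} deforms $\square$ into $\Delta$, as in the adiabatic limit of Popovici \cite{Po}. It shows that for each $\lambda>0$ there is some $\epsilon>0$ with $N^k(\epsilon)\le\sum_{p+q=k}N^{p,q}(\lambda)$, see \cite[Section 4.2]{BP}, but no rate is given. For a K\"ahler metric one has $\Delta=2\square$, so $\epsilon$ is linear in $\lambda$, and one might hope for a linear rate in general. The general rate turns out to be a product, with one factor for each bidegree.

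\begin{theorem}[See Theorem \ref{thm main}]\label{thm intro main}
Let $(M,g)$ be a compact Hermitian manifold. There is $c\in(0,1]$ such that, for every normal covering, every $k$ and all $\lambda_0,\dots,\lambda_n\in(0,1]$,
\begin{equation}\label{eq main}
N^k\Big(c\prod_{p+q=k}\lambda_p\Big)\le\sum_{p+q=k}N^{p,q}(\lambda_p).
\end{equation}
More precisely,
\begin{equation}\label{eq strong}
F^k\Big(c\prod_{p\in I_k}\lambda_p\Big)\le r^k_\Gamma+\sum_{p\in I_k}F^{p,k-p}(\lambda_p).
\end{equation}
In particular, for all $\lambda\in(0,1]$,
\begin{equation}\label{eq power}
N^k(c\lambda^{k+1})\le\sum_{p+q=k}N^{p,q}(\lambda).
\end{equation}
\end{theorem}

As $\lambda_p\to0$, \eqref{eq main} becomes \eqref{eq BP}, and \eqref{eq strong} becomes the Morse-type inequality $r^k_\Gamma\ge0$. These two limiting statements can also be derived from the Hodge to de Rham spectral sequence of modules over the von Neumann algebra of $\Gamma$ constructed by Dingoyan \cite[Theorem 1]{Din}. The new content of Theorem \ref{thm intro main} is at positive values of the parameters.

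The behaviour of the spectrum near zero is measured by the \emph{Novikov--Shubin invariants} \cite{GS,Lu}
\[
\alpha^k:=\sup\{a\ge0:\ F^k(\lambda^2)=O(\lambda^a)\text{ as }\lambda\to0\}\in[0,\infty],
\]
and by the numbers $\alpha^{p,q}$ defined likewise from $F^{p,q}$.

\begin{corollary}[See Corollary \ref{cor NS}]\label{cor intro NS}
If $r^k_\Gamma=0$, for instance if \eqref{eq BP} is an equality in degree $k$, then
\begin{equation}\label{eq NS}
\frac1{\alpha^k}\le\sum_{p\in I_k}\frac1{\alpha^{p,k-p}}.
\end{equation}
\end{corollary}

An inequality of this shape is known for short exact sequences of Hilbert chain complexes, by work of Lott and L\"uck \cite{LL}, see also \cite[Theorem 2.19]{Lu}. It is the closest algebraic precedent of \eqref{eq NS}. Our second main result is that the full loss does occur on complex manifolds.

\begin{theorem}[See Theorem \ref{thm sharp}]\label{thm intro sharp}
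Set $n_k:=3k+1$ for even $k\ge0$, $n_1:=3$, and $n_k:=3k+4$ for odd $k\ge3$. For every $k$ and every $n\ge n_k$ there is a complex nilmanifold of dimension $n$ with a $\Z$-covering such that $r^k_\Z=0$ and, as $\lambda\to0$,
\[
N^k(\lambda)\asymp\lambda^{\frac1{2k+2}},\qquad\sum_{p+q=k}N^{p,q}(\lambda)\asymp\lambda^{\frac12}.
\]
Moreover $\alpha^k=1/(k+1)$, and $\alpha^{p,q}=1$ for all $p+q=k$. Hence the exponent $k+1$ in \eqref{eq power} cannot be lowered, and equality is attained in \eqref{eq NS}.
\end{theorem}

Some lower bound on $n$ is necessary: we show that in degree one no loss of exponent occurs on surfaces (Proposition \ref{prop surfaces}), so $n_1=3$ is exact. For $k\ge2$ and $k<n<n_k$ we do not determine the best exponent, only its order of growth (Remark \ref{rem range}).

By \cite[Corollary 1.2]{BP}, a spectral gap at $0$ passes from $\square$ to $\Delta$ when \eqref{eq BP} is an equality. Theorem \ref{thm intro main} gives a lower bound for the resulting gap, and the next result shows that the equality assumption is needed.

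\begin{theorem}[See Theorem \ref{thm twistor}]
There is a $\Z$-covering of a compact complex threefold on which, in total degree $3$, the Dolbeault Laplacian has a spectral gap at $0$ and the Hodge Laplacian does not.
\end{theorem}

We finally turn to the case of equality. Holt and Piovani \cite{HP} introduced $L^2$ Aeppli and Bott-Chern numbers. Their inequality and \eqref{eq BP} together give
\begin{equation}\label{eq AT}
2b^k_\Gamma\le\sum_{p+q=k}\big(h^{p,q}_{A,\Gamma}+h^{p,q}_{BC,\Gamma}\big).
\end{equation}
For the trivial covering, Angella and Tomassini \cite{AT} proved that equality in all degrees characterises the $\del\delbar$-Lemma. It is asked in \cite[Section 5.1]{BP} whether some $L^2$-$\del\delbar$-Lemma plays the same role on coverings; for such lemmas on complete K\"ahler manifolds see \cite{HP,Pio}. The answer is affirmative.

\begin{theorem}[See Theorem \ref{thm ddbar}]
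Equality holds in \eqref{eq AT} for all $k$ if and only if
$\ker\del\cap\ker\delbar\cap\overline{\im d}=\overline{\im\del\delbar}$ in $L^2\Lambda^\bullet$.
\end{theorem}

The proof of Theorem \ref{thm intro main} uses no deformation. We cut the $p$-th Dolbeault complex at height $\lambda_p$ and transfer $d$ to the part below the cut by homological perturbation. This yields a complex which computes the $L^2$ Betti numbers and whose $\Gamma$-dimensions are the right-hand sides of \eqref{eq main}. The homotopy to the de Rham complex is a finite sum, and each of its terms uses the Green operator of each Dolbeault complex at most once. This is the origin of the product.

The paper is organised as follows. Section \ref{sec prelim} collects the analytic background and Section \ref{sec transfer} contains the perturbation argument. Theorem \ref{thm intro main} and its spectral consequences are proved in Section \ref{sec coverings}. Section \ref{sec examples} is devoted to the examples, Section \ref{sec equality} to the case of equality, and Section \ref{sec problems} to two remaining questions.

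\section{Preliminaries on Sobolev spaces and $\Gamma$-dimension}\label{sec prelim}

\subsection{Sobolev spaces and spectral projectors}
Manifolds are connected, $n\ge1$, and forms are complex valued. A bundle or a differential operator on $\wM$ is called \emph{lifted} if it comes from $M$. For a lifted Hermitian bundle $E$ we write $\A(E):=\bigcap_sW^{s,2}(\wM,E)$, and $\A^k$, $\A^{p,q}$ in the case of forms. We use the following standard facts, see \cite{Ati,Sh,GS}.

\begin{enumerate}[(i)]
\item Elements of $\A(E)$ are smooth and tend to zero at infinity. Lifted differential operators preserve these spaces, and integration by parts is valid on them.
\item A lifted elliptic operator $\Theta$ which is formally self-adjoint and non-negative is essentially self-adjoint, and $\A(E)$ is the intersection of the domains of its powers. Hence bounded Borel functions of $\Theta$ preserve $\A(E)$. The space $\im\chi_{[0,\lambda]}(\Theta)$ lies in $\A(E)$, and lifted differential operators are bounded on it. Its $\Gamma$-dimension is finite and right-continuous in $\lambda$.
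\item If $\Theta,\Theta'$ are as in (ii) and a lifted differential operator $T$ satisfies $T\Theta=\Theta'T$, then $T\varphi(\Theta)=\varphi(\Theta')T$ on $\A(E)$ for every bounded Borel function $\varphi$.
\end{enumerate}

We also need G\aa rding's inequality for $\square$: there is $C_0\ge1$ such that
\begin{equation}\label{eq garding}
\lv\del x\rv^2\le C_0\big(\lv x\rv^2+\lv\delbar x\rv^2+\lv\delbar^*x\rv^2\big),\qquad x\in\A^{\bullet,\bullet}.
\end{equation}
It is obtained by lifting a partition of unity subordinate to finitely many coordinate balls of $M$ and adding the local inequalities. Thus $C_0$ depends only on $(M,g)$.

\subsection{Complexes of Hilbert $\Gamma$-modules}
We refer to \cite[Section 1.1]{Lu} for Hilbert $\Gamma$-modules and their dimension. For a bounded $\Gamma$-equivariant map $T$, put $\rk T:=\dim_\Gamma\overline{\im T}$. By polar decomposition, $\rk T=\dim_\Gamma(\ker T)^\perp$. If $(W^\bullet,\delta)$ is a complex of Hilbert $\Gamma$-modules of finite dimension with bounded differentials, and $\bar H^j(W)$ is its reduced cohomology, it follows that
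\begin{equation}\label{eq rank}
\dim_\Gamma W^j=\dim_\Gamma\bar H^j(W)+\rk\delta^j+\rk\delta^{j-1}.
\end{equation}
A homotopy equivalence given by bounded equivariant maps preserves $\dim_\Gamma\bar H^j$.

The spaces $V^j_\lambda:=\im\chi_{[0,\lambda]}(\Delta|_{L^2\Lambda^j})$ form such a complex under $d$. Its reduced cohomology is $\ker\Delta$, and $F^j(\lambda)=\rk(d|_{V^j_\lambda})$. The same holds for $\square$ and $\delbar$, and this gives \eqref{eq splitting}. The functions $F^k$ and $F^{p,q}$ are non-decreasing and tend to $0$ with $\lambda$, and $F^{p,n}=0$.

\section{Transfer of the differential}\label{sec transfer}

The next statement is a case of the homological perturbation lemma, see \cite{Cra}. We give the short proof because we need the formulae.

\begin{lemma}\label{lemma perturbation}
Let $(A^{\bullet,\bullet},\del,\delbar)$ be a bounded double complex and $d=\del+\delbar$. Let $P$ and $K$ be linear maps of bidegrees $(0,0)$ and $(0,-1)$ such that
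\[
P^2=P,\qquad\delbar K+K\delbar=1-P,\qquad K^2=KP=PK=0.
\]
Set $W:=\im P$ and
\[
H:=\sum_{j\ge0}(-1)^jK(\del K)^j,\qquad\sigma:=P(1-\del H),\qquad\tau:=(1-H\del)|_W,\qquad\delta:=\sigma d|_W.
\]
Then $\delta^2=0$, the maps $\sigma:(A,d)\to(W,\delta)$ and $\tau:(W,\delta)\to(A,d)$ are chain maps, and
\begin{equation}\label{eq homotopy}
\sigma\tau=1,\qquad1-\tau\sigma=dH+Hd.
\end{equation}
\end{lemma}

\begin{proof}
The sum is finite because $\del K$ has bidegree $(1,-1)$. We have $(1+K\del)H=H(1+\del K)=K$, and hence
\[
(1+\del K)^{-1}=1-\del H,\qquad(1+K\del)^{-1}=1-H\del.
\]
Let $Q:=1-dH-Hd$, which commutes with $d$. Using $\del^2=0$ and $\del d+d\del=0$, we find
\begin{align*}
(1+K\del)\,Q\,(1+\del K)&=1+K\del+\del K-(1+K\del)dK-Kd(1+\del K)\\
&=1-\delbar K-K\delbar=P.
\end{align*}
Therefore $Q=\tau\sigma$. From $H^2=HP=PH=0$ we get $\sigma\tau=1$ and $\sigma|_W=1$. Now put $\delta':=\sigma d\tau$. Then $\tau\delta'=Qd\tau=dQ\tau=d\tau$ and $\delta'\sigma=\sigma dQ=\sigma Qd=\sigma d$. Restricting the last identity to $W$ gives $\delta'=\delta$. Finally $\delta^2=\sigma d\tau\delta=\sigma d^2\tau=0$.
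\end{proof}

Fix $\lambda_0,\dots,\lambda_n\in(0,1]$. We apply the lemma to $\A^{\bullet,\bullet}$, with the operators given on $\A^{p,\bullet}$ by
\[
P:=\chi_{[0,\lambda_p]}(\square),\qquad K:=\delbar^*\,\square^{-1}\chi_{(\lambda_p,\infty)}(\square).
\]
The assumptions hold because $\delbar$ and $\delbar^*$ preserve $p$ and commute with $\square$.

\begin{lemma}\label{lemma bound}
The maps $H,\sigma,\tau,\delta$ are $\Gamma$-equivariant and bounded for the $L^2$ norm. For $x\in\A^{k+1}$,
\begin{equation}\label{eq bound}
\lv Hx\rv^2\le n^4(2C_0)^n\Big(\prod_{p\in I_k}\lambda_p^{-1}\Big)\lv x\rv^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\A^{p,q}$ and $y:=\square^{-1}\chi_{(\lambda_p,\infty)}(\square)x$. Then
\[
\lv Kx\rv^2=\lv\delbar^*y\rv^2\le\langle\square y,y\rangle\le\lambda_p^{-1}\lv x\rv^2.
\]
The forms $\delbar Kx$ and $K\delbar x$ are orthogonal and add up to $(1-P)x$, so $\lv\delbar Kx\rv\le\lv x\rv$. Since $\delbar^*Kx=0$, inequality \eqref{eq garding} gives
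\[
\lv\del Kx\rv^2\le2C_0\lambda_p^{-1}\lv x\rv^2.
\]
Thus $H$ and $\del H$ are bounded. As $\del$ and $d$ are bounded on $W$, so are $\sigma,\tau,\delta$. Equivariance is clear.

On $\A^{p,k+1-p}$, the term $K(\del K)^j$ applies $K$ once to forms of each holomorphic degree $p,p+1,\dots,p+j$. It vanishes unless all these indices lie in $I_k$, and in that case the square of its norm is at most $(2C_0)^j(\lambda_p\cdots\lambda_{p+j})^{-1}$. Since $|I_k|\le n$, at most $n^2$ pairs $(p,j)$ contribute, and \eqref{eq bound} follows.
\end{proof}

\section{Spectral inequalities on normal coverings}\label{sec coverings}

\subsection{Proof of the spectral Fr\"olicher inequalities}
We keep the complex $(W,\delta)$ of Section \ref{sec transfer}. It satisfies $\dim_\Gamma W^j=\sum_{p+q=j}N^{p,q}(\lambda_p)$. We first compute the ranks of its differentials.

\begin{proposition}\label{prop rank}
For all $k$ we have $\dim_\Gamma\bar H^k(W)=b^k_\Gamma$ and
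\[
\rk\delta^k=r^k_\Gamma+\sum_{p\in I_k}F^{p,k-p}(\lambda_p).
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $V:=V_1^\bullet$, and put $K':=d^*\Delta^{-1}\chi_{(1,\infty)}(\Delta)$. The operator $K'$ is bounded, preserves $\A^\bullet$, and satisfies $dK'+K'd=1-\Pi$. Consider the bounded chain maps $\sigma|_V:V\to W$ and $\Pi\tau:W\to V$. By \eqref{eq homotopy},
\begin{align*}
1-\Pi\tau\sigma&=d(\Pi H)+(\Pi H)d&&\text{on }V,\\
1-\sigma\Pi\tau&=\delta(\sigma K'\tau)+(\sigma K'\tau)\delta&&\text{on }W.
\end{align*}
So $V$ and $W$ are homotopy equivalent, which proves the first claim.

Put $\Phi_j:=\sum_{p\in I_j}F^{p,j-p}(\lambda_p)$. Computing $\dim_\Gamma W^j$ by \eqref{eq rank} and by \eqref{eq splitting}, we obtain
\[
\rk\delta^j+\rk\delta^{j-1}=\sum_{p+q=j}h^{p,q}_{\delbar,\Gamma}-b^j_\Gamma+\Phi_j+\Phi_{j-1}.
\]
The alternating sum of these identities for $j\le k$ is the second claim.
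\end{proof}

\begin{theorem}\label{thm main}
Inequalities \eqref{eq main}, \eqref{eq strong} and \eqref{eq power} hold with $c^{-1}:=2n^4(2C_0)^n$.
\end{theorem}

\begin{proof}
Let $\mu:=c\prod_{p\in I_k}\lambda_p$, let $\Pi_\mu$ be the orthogonal projection onto $V_\mu^\bullet$, and let $Y$ be the closure of $dV^k_\mu$. Then $Y\subseteq V_\mu^{k+1}\cap\ker d$ and $\dim_\Gamma Y=F^k(\mu)$. Being a bounded chain map, $\sigma$ sends $Y$ into $\overline{\im\delta^k}$.

We claim that $\sigma|_Y$ is injective. If $y\in Y$ and $\sigma y=0$, then $y=dHy$ by \eqref{eq homotopy}. Applying $\Pi_\mu$ gives $y=d\,\Pi_\mu Hy$. Since $d$ has norm at most $\sqrt\mu$ on $V_\mu^k$, inequality \eqref{eq bound} yields
\[
\lv y\rv^2\le\mu\lv Hy\rv^2\le\tfrac12\lv y\rv^2,
\]
so $y=0$. Hence $F^k(\mu)\le\rk\delta^k$, which is \eqref{eq strong} by Proposition \ref{prop rank}.

Both $I_k$ and $I_{k-1}$ are contained in $\{p:0\le p,\,k-p\le n\}$. Adding \eqref{eq strong} in degrees $k$ and $k-1$, and using monotonicity and \eqref{eq splitting}, we get \eqref{eq main}. The product in \eqref{eq main} has at most $k+1$ factors, so \eqref{eq power} follows.
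\end{proof}

Letting $\lambda_p\to0$ gives $r^k_\Gamma\ge0$ and \eqref{eq BP}. In particular, \eqref{eq BP} is an equality in degree $k$ if and only if $r^k_\Gamma=r^{k-1}_\Gamma=0$. Proposition \ref{prop rank} also recovers the known relation $r^{2n}_\Gamma=0$.

\subsection{Novikov--Shubin invariants and spectral gaps}

\begin{corollary}\label{cor NS}
If $r^k_\Gamma=0$, then \eqref{eq NS} holds.
\end{corollary}

\begin{proof}
We may assume that all $\alpha^{p,k-p}$ are positive. Choose $a_p>1/\alpha^{p,k-p}$ and take $\lambda_p=t^{2a_p}$ in \eqref{eq strong}. The right-hand side is $O(t)$ as $t\to0$, so $F^k(ct^{2\sum a_p})=O(t)$. Therefore $1/\alpha^k\le\sum_{p\in I_k}a_p$.
\end{proof}

The following is a quantitative form of \cite[Corollary 1.2]{BP}, with a constant that is uniform over all coverings.

\begin{corollary}
Assume that \eqref{eq BP} is an equality in degree $k$, and that for $p+q=k$ the spectrum of $\square$ on $(p,q)$-forms does not meet $(0,\lambda_p]$, where $\lambda_p\in(0,1]$. Then the spectrum of $\Delta$ on $k$-forms does not meet $(0,c\prod_{p+q=k}\lambda_p)$.
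\end{corollary}

\begin{proof}
The right-hand side of \eqref{eq main} equals $b^k_\Gamma=N^k(0)$.
\end{proof}

\section{Optimality}\label{sec examples}

\subsection{Infinite cyclic coverings of nilmanifolds}
Let $\g$ be a real Lie algebra with a complex structure, defined by $(1,0)$-forms $\phi_1,\dots,\phi_n$ with the following property: each $d\phi_j$ is a $\mathbb Q(i)$-linear combination of the forms $\phi_a\wedge\phi_b$ and $\phi_a\wedge\bar\phi_b$ with $a,b<j$. Then $\g$ is nilpotent and the complex structure is integrable. By Malcev's theorem, the simply connected group $G$ has a lattice $G_\Z$ compatible with the rational structure. We give $M:=G_\Z\backslash G$ the invariant metric for which the $\phi_j$ are orthonormal.

Write
\[
\omega:=\phi_1=\theta+i\psi=d(u+iv),
\]
where $u,v:G\to\R$ are homomorphisms. The group $u(G_\Z)$ is infinite cyclic, so $\wM:=(G_\Z\cap\ker u)\backslash G$ is a $\Z$-covering of $M$. Let $\bar Z_j$ be the invariant vector field dual to $\bar\phi_j$, and let $\iota_j$ be the contraction with it.

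Denote by $\HH_0\simeq L^2(\R)\otimes\Lambda^\bullet\g_\C^*$ the space of $L^2$ forms whose coefficients in the invariant coframe depend only on $u$. It reduces $d$, $\delbar$ and their adjoints. The Fourier transform in $u$ turns $d$ and $\delbar$ into the families
\[
d_t:=d+it\,\theta\wedge,\qquad\delbar_t:=\delbar+\tfrac{it}2\,\bar\omega\wedge\qquad(t\in\R)
\]
of operators on the finite-dimensional space $\Lambda^\bullet\g^*_\C$. The $\Z$-dimension of a direct integral $\int^\oplus U_t\,dt$ is a fixed positive multiple of $\int\dim U_t\,dt$.

We will use twice the following observation. If $R$ is a bounded operator and $x=\delbar Rx+R\delbar x$, then $\lv x\rv^2\le\lv R\rv\,\lv x\rv\,(\lv\delbar^*x\rv+\lv\delbar x\rv)$, and so
\begin{equation}\label{eq contraction}
\lv x\rv^2\le2\lv R\rv^2\langle\square x,x\rangle.
\end{equation}
The next lemma is a version for $\wM$ of the reduction of Dolbeault cohomology to invariant forms \cite{CFGU,CF}.

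\begin{lemma}\label{lemma gap}
On $\HH_0^\perp$, the operator $\square$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Let $G_j$ be the connected subgroup with Lie algebra $\ker\phi_1\cap\dots\cap\ker\phi_j$. It is normal and rational, and $G_{j-1}/G_j$ is central in $G/G_j$. Put $\wM_j:=\wM/G_j$. For $j\ge2$ the map $\wM_j\to\wM_{j-1}$ is a principal bundle with fibre a real $2$-torus. The cylinder $\wM_1$ is a principal circle bundle over $\R$ via $u$.

Consequently $\HH_0^\perp$ is the orthogonal sum of spaces $\HH_{j,\chi}$, where $\chi$ is a non-trivial character of the $j$-th structure group, and $\HH_{j,\chi}$ consists of the forms whose coefficients are functions on $\wM_j$ transforming by $\chi$. These spaces of functions are invariant under right translations, so each $\HH_{j,\chi}$ reduces $\delbar$ and $\square$.

On the coefficients of $\HH_{j,\chi}$, the field $\bar Z_j$ acts as a Fourier multiplier $\frac i2(x+iy)$. For $j\ge2$, $(x,y)$ is the non-zero point of the dual lattice given by $\chi$. For $j=1$, $x\in\R$ and $y$ is the non-zero frequency of $\chi$. In both cases $\bar Z_j$ has a bounded inverse, with a bound independent of $\chi$. Now
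\[
T:=\delbar\iota_j+\iota_j\delbar=\bar Z_j\otimes1+1\otimes A_j,
\]
where $A_j$ is the derivation $\delbar\iota_j+\iota_j\delbar$ of $\Lambda^\bullet\g_\C^*$. It sends $\phi_a$ and $\bar\phi_a$ into the span of the forms with smaller index, so it is nilpotent. Thus $T^{-1}$ is bounded on $\HH_{j,\chi}$, uniformly in $\chi$. Since $T$ commutes with $\delbar$, we can apply \eqref{eq contraction} with $R=\iota_jT^{-1}$.
\end{proof}

We now give a criterion for the Dolbeault spectrum to be thin near zero, and one for the de Rham spectrum to be thick.

\begin{lemma}\label{lemma upper}
Assume that an endomorphism $R$ of $\Lambda^\bullet\g^*_\C$ satisfies
\[
\bar\omega\wedge Rx+R(\bar\omega\wedge x)=x,\qquad\delbar Rx+R\delbar x=0
\]
for all $x$ of degree at most $k$. Then $N^{p,q}(\lambda)=O(\lambda^{1/2})$ as $\lambda\to0$, for $p+q\le k$.
\end{lemma}

\begin{proof}
In these degrees $\delbar_tR+R\delbar_t=it/2$. By \eqref{eq contraction}, the Laplacian of $\delbar_t$ is bounded below by $t^2/(8\lv R\rv^2)$. For small $\lambda$, Lemma \ref{lemma gap} shows that only $\HH_0$ contributes to $N^{p,q}(\lambda)$, and there only the frequencies with $t^2\le8\lv R\rv^2\lambda$ contribute.
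\end{proof}

\begin{lemma}\label{lemma lower}
Let $X$ be a closed $k$-form on $\wM$ which is a polynomial of degree $m$ in $u$ whose coefficients are invariant forms. Assume that its leading coefficient does not vanish on some commuting vectors $v_1,\dots,v_k\in\ker\theta\subset\g$. Then there is $c'>0$ such that $b^k_\Z+F^k(\lambda)\ge c'\lambda^{1/(2m+2)}$ for small $\lambda$.
\end{lemma}

\begin{proof}
Write $X=\sum_{j=0}^m\frac{(-u)^{m-j}}{(m-j)!}x_j$ with $x_j\in\Lambda^k\g^*_\C$. The equation $dX=0$ means that $dx_0=0$ and $dx_{j+1}=\theta\wedge x_j$ for $j<m$. Hence $x(t):=\sum_j(-it)^jx_j$ satisfies
\[
d_tx(t)=-(-it)^{m+1}\theta\wedge x_m.
\]
Let $\ell$ be the evaluation on $(v_1,\dots,v_k)$. It vanishes on $\im d_t$, because the $v_a$ commute and are annihilated by $\theta$. Let $x'(t)$ be the component of $x(t)$ orthogonal to $\im d_t$. Then $\ell(x'(t))=\ell(x_0)+O(t)$, so $\lv x'(t)\rv$ is bounded below for small $t$. Moreover $d_t^*x'(t)=0$ and $\lv d_tx'(t)\rv=O(|t|^{m+1})$.

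So, for small $t$, the Laplacian of $d_t$ has an eigenvector in $\ker d_t^*$ with eigenvalue $O(t^{2m+2})$. Integration in $t$ gives the claim.
\end{proof}

Chains $dx_{j+1}=\theta\wedge x_j$ are the usual way to detect Jordan blocks of the monodromy of an infinite cyclic covering, see \cite{Paj}. On compact K\"ahler manifolds these blocks have size one \cite{BLW}. Our task is to produce long chains for $d$ while keeping the assumption of Lemma \ref{lemma upper} for $\delbar$.

\begin{theorem}\label{thm sharp}
For every $k\ge0$ and $n\ge n_k$ there is a nilmanifold as above, of dimension $n$, with all the properties listed in Theorem \ref{thm intro sharp}.
\end{theorem}

\begin{proof}
We construct $\g$, together with $R$ as in Lemma \ref{lemma upper} and $X$ as in Lemma \ref{lemma lower} with $m=k$. Adjoining closed $(1,0)$-forms affects neither, so we may take $n=n_k$.

\smallskip\noindent\emph{The case $k\ne1$.} Let $\mathcal S$ be the set of pairs
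\begin{align*}
&(1,2),\ (3,4),\ \dots,\ (k-1,k)&&\text{if $k$ is even},\\
&(1,2),\ (2,3),\ (3,1),\ (4,5),\ \dots,\ (k-1,k)&&\text{if $k$ is odd}.
\end{align*}
Take $(1,0)$-forms $\omega$, $\mu_a=e_a+if_a$, $\xi_a$ for $1\le a\le k$, and $\beta_{ab}$, $\zeta_{ab}$ for $(a,b)\in\mathcal S$. There are $1+2k+2|\mathcal S|=n_k$ of them. Set $d\omega=d\mu_a=0$ and
\begin{equation}\label{eq structure}
\begin{aligned}
d\xi_a&=\omega\wedge\bar\mu_a,\\
d\beta_{ab}&=f_a\wedge\mu_b+\mu_a\wedge f_b,\\
d\zeta_{ab}&=f_a\wedge\xi_b+\xi_a\wedge f_b+\omega\wedge\bar\beta_{ab}.
\end{aligned}
\end{equation}
We have $d^2=0$, since
\[
d(f_a\wedge\xi_b+\xi_a\wedge f_b)=\omega\wedge(f_a\wedge\bar\mu_b+\bar\mu_a\wedge f_b)=-d(\omega\wedge\bar\beta_{ab}).
\]
Every term in \eqref{eq structure} has a factor of type $(1,0)$, so the equations are of the required form.

The form $\bar\omega$ does not appear in \eqref{eq structure}, and $\omega$ appears only in terms of type $(1,1)$. Hence $\bar\omega$ appears in no $\delbar\phi_j$ and in no $\delbar\bar\phi_j$. The derivation $\delbar\iota_1+\iota_1\delbar$ of $\Lambda^\bullet\g^*_\C$ is therefore zero, and $R:=\iota_1$ satisfies the assumption of Lemma \ref{lemma upper} in all degrees.

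To construct $X$, put
\[
B_a:=\re\xi_a-ue_a,\qquad Y_{ab}:=\re\zeta_{ab}-u\re\beta_{ab}.
\]
Taking real parts in \eqref{eq structure} gives
\[
dB_a=\psi\wedge f_a,\qquad dY_{ab}=f_a\wedge B_b+B_a\wedge f_b+\psi\wedge\img\beta_{ab}.
\]
Thus $d(B_a\wedge B_b)=\psi\wedge dY_{ab}$, and
\[
X_{ab}:=B_a\wedge B_b+\psi\wedge Y_{ab}
\]
is closed. For odd $k$ we also use
\[
X_{123}:=B_1\wedge B_2\wedge B_3+\tfrac12\psi\wedge(Y_{12}\wedge B_3+Y_{23}\wedge B_1+Y_{31}\wedge B_2).
\]
This form is closed because $\psi\wedge dB_a=0$ and
\[
2d(B_1\wedge B_2\wedge B_3)=d(B_1\wedge B_2)\wedge B_3+d(B_2\wedge B_3)\wedge B_1+d(B_3\wedge B_1)\wedge B_2.
\]
Let $X:=X_{12}\wedge X_{34}\wedge\cdots$ for even $k$ (so $X=1$ for $k=0$), and $X:=X_{123}\wedge X_{45}\wedge\cdots$ for odd $k$. It is a closed $k$-form of degree $k$ in $u$, with leading coefficient $\pm e_1\wedge\dots\wedge e_k$. Consider the basis of $\g$ dual to the real and imaginary parts of the $\phi_j$, and let $v_a$ be the vector corresponding to $e_a$. These vectors lie in $\ker\theta$. They commute, since no monomial $e_a\wedge e_b$ appears in \eqref{eq structure}.

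\smallskip\noindent\emph{The case $k=1$.} Take $(1,0)$-forms $\omega,\nu,\eta$ with
\[
d\omega=d\nu=0,\qquad d\eta=\theta\wedge\psi+iL,\qquad L:=\re\nu\wedge\img\nu.
\]
The form $X:=\re\eta-u\psi$ is closed, and we take for $v_1$ the vector dual to $\psi$. Let $\rho$ be the double contraction with the vectors dual to $\nu$ and $\bar\nu$, normalised by $\rho L=1$, and put $R:=\iota_1+\frac12\omega\wedge\rho$. The first identity of Lemma \ref{lemma upper} holds because $\rho$ commutes with $\bar\omega\wedge$. In degree at most one, $\delbar Rx=0$, and the only generator which is not $\delbar$-closed is $\eta$. The second identity then follows from
\[
R\,\delbar\eta=R\big(\tfrac i2\omega\wedge\bar\omega+iL\big)=-\tfrac i2\omega+\tfrac i2\omega=0.
\]

\smallskip\noindent\emph{Conclusion.} By Lemma \ref{lemma upper}, $N^{p,q}(\lambda)=O(\lambda^{1/2})$ for $p+q\le k$. So the $L^2$ Hodge numbers vanish in these degrees, the $L^2$ Betti numbers vanish by \eqref{eq BP}, and $r^k_\Z=0$. Lemma \ref{lemma lower} and \eqref{eq power} now give, for small $\lambda$,
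\[
c''\lambda^{1/2}\le F^k(c\lambda^{k+1})\le N^k(c\lambda^{k+1})\le\sum_{p+q=k}N^{p,q}(\lambda)\le C\lambda^{1/2}
\]
with positive constants $c''$ and $C$. This proves the two asymptotic formulae and $\alpha^k=1/(k+1)$. Finally $\alpha^{p,q}\ge1$ for $p+q=k$, and the sum in \eqref{eq NS} has $k+1$ terms. So \eqref{eq NS} forces all these invariants to equal $1$.
\end{proof}

\begin{remark}\label{rem range}
Let $j<n$ be arbitrary, and let $k$ be the largest even integer with $5k\le j$. Adjoin $s=n-3k-1$ closed $(1,0)$-forms to \eqref{eq structure}. Since $j-k\le2s$, we can multiply $X$ by $j-k$ of their real and imaginary parts. Lemmas \ref{lemma upper} and \ref{lemma lower} then show that in degree $j$ and dimension $n$ the exponent in \eqref{eq power} cannot be smaller than $k+1>j/5-1$. Degrees above $n$ reduce to degrees below $n$ by the Hodge star operator.
\end{remark}

\subsection{A spectral gap which does not transfer}

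\begin{theorem}\label{thm twistor}
There is a compact complex threefold with a $\Z$-covering such that $\square$ has a spectral gap at $0$ on $(p,q)$-forms for all $p+q=3$, while $\Delta$ has no spectral gap at $0$ on $3$-forms.
\end{theorem}

\begin{proof}
Let $T$ be the quotient of the quaternions by the lattice spanned by $1,i,j,k$. Let $Z\to\mathbb P^1$ be its twistor family \cite{AHS}, whose complex structures are the left multiplications by imaginary units. The quaternion group $Q_8$ acts on $Z$ by right multiplication, holomorphically and fibrewise. If $S_0$ is its irreducible representation of dimension two, then $H^1(T,\C)=\C^2\otimes S_0$, and the Hodge subbundle is $\OO(-1)\otimes S_0$.

Take a curve $C$ of genus two, with standard generators $a_1,b_1,a_2,b_2$ of $\pi_1(C)$, and a holomorphic map $\varphi:C\to\mathbb P^1$ of degree at least $3$. Let $C'\to C$ be the $Q_8$-covering given by $a_1\mapsto i$, $a_2\mapsto j$ and $b_1,b_2\mapsto1$. Define
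\[
f:M:=(C'\times_{\mathbb P^1}Z)/Q_8\longrightarrow C.
\]
We use the $\Z$-covering of $M$ induced by $b_1\mapsto1$ and $a_1,a_2,b_2\mapsto0$, and denote by $L_z$, $z\in S^1$, the corresponding unitary flat line bundles. The kernel of $\pi_1(C)\to\Z$ maps onto $Q_8$. Hence, for a non-trivial irreducible representation $U$ of $Q_8$, the flat bundle $U\otimes L_z$ on $C$ has no non-zero parallel section for any $z$.

By Floquet theory, the spectrum of $\Delta$ or $\square$ on $\wM$ is the union of the spectra of the operators on $M$ twisted by $L_z$, and their ordered eigenvalues are continuous in $z$. So there is a spectral gap at $0$ exactly when the dimension of the twisted cohomology is independent of $z$.

As a smooth manifold $M=(C'\times T)/Q_8$, so
\[
H^3(M,L_z)=\bigoplus_jH^j\big(C,H^{3-j}(T)\otimes L_z\big).
\]
The non-trivial irreducible summands of $H^\bullet(T)$ contribute a constant dimension. The trivial representation does not occur in $H^1(T)$ or $H^3(T)$, and it occurs three times in $H^2(T)$. Since $\dim H^1(C,L_z)$ is $4$ for $z=1$ and $2$ otherwise, $\Delta$ has no spectral gap in degree $3$.

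For $\square$, by Serre duality it suffices to treat the bidegrees $(0,3)$ and $(1,2)$. Put $A:=\varphi^*\OO(1)$, and let $S$ be the unitary flat bundle given by $S_0$, so that $\Lambda^2S=\OO$. Then
\[
\Omega^1_{M/C}=f^*(A^{-1}\otimes S),\qquad R^1f_*\OO=A\otimes S,\qquad R^2f_*\OO=A^2.
\]
In particular $H^3(M,L_z)$ for the holomorphic bundle $L_z$ equals $H^1(C,A^2\otimes L_z)=0$, which settles bidegree $(0,3)$. The sequence $0\to f^*K_C\to\Omega^1_M\to\Omega^1_{M/C}\to0$ gives an exact sequence, in which we omit some tensor signs,
\[
A^{-1}S\xrightarrow{\kappa_0}K_CAS\to R^1f_*\Omega^1_M\to S\otimes S\xrightarrow{\kappa_1}K_CA^2\to R^2f_*\Omega^1_M\to AS\to0.
\]
The Kodaira--Spencer map $\kappa_0$ is the derivative of the period map, that is $d\varphi\otimes\mathrm{id}_S$ up to a non-zero constant, and $\kappa_1(x\otimes y)=\pm\kappa_0(x)\wedge y$. Both maps have torsion cokernel, and $\ker\kappa_1=\Sym^2S$. By the Leray spectral sequence,
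\[
h^2(M,\Omega^1_M\otimes L_z)=h^1(C,\Sym^2S\otimes L_z)+\operatorname{length}(\operatorname{coker}\kappa_1)+h^0(C,A\otimes S\otimes L_z).
\]
The representation $\Sym^2S_0$ is a sum of non-trivial characters, and holomorphic sections of a unitary flat bundle are parallel, so $h^0(\Sym^2S\otimes L_z)=0$. Also $h^1(A\otimes S\otimes L_z)=0$, because $\deg A>\deg K_C$. By Riemann--Roch, the right-hand side is independent of $z$.
\end{proof}

\section{The case of equality}\label{sec equality}

Let $\NN$ be the von Neumann algebra of $\Gamma$. It acts on the spaces $\A(E)$ and commutes with lifted differential operators. L\"uck's dimension is defined for all $\NN$-modules, is additive on short exact sequences, and agrees with $\dim_\Gamma$ on Hilbert $\Gamma$-modules; see \cite[Theorems 6.7 and 6.24]{Lu} and \cite[Section 2.3]{Din}. We call a module \emph{negligible} if its dimension is zero. The idea of doing Hodge theory modulo such modules is taken from \cite{Din}.

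\begin{lemma}\label{lemma negligible}
Let $\A(E_0)\xrightarrow{S}\A(E_1)\xrightarrow{T}\A(E_2)$ be a complex of lifted differential operators whose symbol sequence is exact at $E_1$. Then the natural map from $\ker T/\im S$ to the reduced $L^2$ cohomology at $E_1$ is surjective and has negligible kernel.
\end{lemma}

\begin{proof}
For suitable $a,b\ge1$ the operator $\Theta:=(SS^*)^a+(T^*T)^b$ is elliptic. The reduced cohomology is identified with $\ker\Theta\subseteq\ker T$ by orthogonal projection, which gives surjectivity. Since $T^*T$ commutes with $\Theta$, bounded Borel functions of $\Theta$ preserve $\ker T$. For $x\in\ker T$ and $\epsilon>0$, the section $y:=\Theta^{-1}\chi_{(\epsilon,\infty)}(\Theta)x$ therefore lies in $\ker T$, and
\[
\chi_{(\epsilon,\infty)}(\Theta)x=\Theta y=(SS^*)^ay\in\im S.
\]
So the kernel of the map is a subquotient of $\im\chi_{(0,\epsilon]}(\Theta)$, whose dimension tends to $0$ with $\epsilon$.
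\end{proof}

\subsection{A reduced $L^2$-$\del\delbar$-Lemma}
The reduced $L^2$ Bott-Chern and Aeppli cohomologies are $(\ker\del\cap\ker\delbar)/\overline{\im\del\delbar}$ and $\ker\del\delbar/\overline{\im\del+\im\delbar}$, with kernels and closures taken in $L^2$. They come from elliptic complexes \cite{V,HP}, and their $\Gamma$-dimensions are $h^{p,q}_{BC,\Gamma}$ and $h^{p,q}_{A,\Gamma}$.

\begin{theorem}\label{thm ddbar}
For a normal covering of a compact complex manifold, the following conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item equality holds in \eqref{eq AT} for all $k$;
\item $\ker\del\cap\ker\delbar\cap\overline{\im d}=\overline{\im\del\delbar}$ in $L^2\Lambda^\bullet$;
\item the natural maps from reduced $L^2$ Bott-Chern cohomology to reduced $L^2$ de Rham, $\del$ and Dolbeault cohomology, and from these to reduced $L^2$ Aeppli cohomology, are injective with dense image.
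\end{enumerate}
They imply that \eqref{eq BP} is an equality in every degree.
\end{theorem}

\begin{proof}
We run the argument of \cite{AT} modulo negligible modules. Let $H_{BC}$, $H_A$, $H_\del$, $H_\delbar$, $H_{dR}$ be the cohomologies of the double complex $\A^{\bullet,\bullet}$. By Lemma \ref{lemma negligible}, their dimensions are the corresponding $L^2$ numbers. We write $h^k_{BC}$, $h^k_A$, $h^k$, $b^k$ for the dimensions in total degree $k$; by conjugation, $H_\del$ and $H_\delbar$ give the same number $h^k$. By the same lemma and additivity, a natural map between these modules has negligible kernel, respectively cokernel, exactly when the map of reduced cohomologies is injective, respectively has dense image.

Consider two of the spaces of Varouchas \cite{V}, formed in $\A^{\bullet,\bullet}$:
\[
U:=\frac{\im\del\cap\im\delbar}{\im\del\delbar},\qquad U':=\frac{\ker\del\delbar}{\ker\del+\ker\delbar}.
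\]
The sequence
\[
0\to U\to H_{BC}\to H_\del\oplus H_\delbar\to H_A\to U'\to0,
\]
whose middle maps are $x\mapsto(x,x)$ and $(x,y)\mapsto x-y$, is exact. Indeed, if $x-y=\del a+\delbar b$, then $x-\del a=y+\delbar b$ is closed under both operators; exactness at the other terms is immediate. Hence
\begin{equation}\label{eq defect}
h^k_{BC}+h^k_A-2b^k=2(h^k-b^k)+\dim U^k+\dim U'^k,
\end{equation}
and all three terms on the right are non-negative.

Assume (a). Then $h^k=b^k$ for all $k$, and $U,U'$ are negligible. A $d$-closed form $x$ defines a class $[\del x]\in U$. If this class vanishes, say $\del x=\del\delbar y$, then $x-dy\in\ker\del\cap\ker\delbar$. So the cokernel of $H_{BC}\to H_{dR}$ is a subquotient of $U$, and $h^k_{BC}\ge b^k$. Next, a closed form $\del y+\delbar z$ is cohomologous to $\del(y-z)$, with $y-z\in\ker\del\delbar$. So the kernel of $H_{dR}\to H_A$ is the image of $U'$ under $w\mapsto[\del w]$, and $h^k_A\ge b^k$.

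By (a), both inequalities are equalities. Thus both maps, and their composition $H_{BC}\to H_A$, have negligible kernel and cokernel. The composition also factors through $H_\del$ and through $H_\delbar$, which have the same dimension $b^k$ in degree $k$. This proves (c).

Condition (b) says that the map from reduced Bott-Chern to reduced de Rham cohomology is injective, so (c) implies (b). If (b) holds, then $h^k_{BC}\le b^k$ for all $k$. The Hodge star operator gives $h^k_A=h^{2n-k}_{BC}\le b^{2n-k}=b^k$, and (a) follows from \eqref{eq defect}.
\end{proof}

\subsection{Complex surfaces}
We end by showing that the phenomena of Section \ref{sec examples} start in dimension three. For finite $\Gamma$ all spectra are discrete, so we assume $\Gamma$ infinite.

\begin{proposition}\label{prop surfaces}
Let $n=2$ and let $\Gamma$ be infinite. Then \eqref{eq BP} is an equality in every degree, and $F^1(\lambda)\le2F^{1,0}(6\lambda)$ for all $\lambda>0$. In particular $\alpha^1\ge\alpha^{1,0}$.
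\end{proposition}

\begin{proof}
Let $\Lambda$ be the contraction with the fundamental form. The operator $D:=i\Lambda\del\delbar$ on functions is real and elliptic, with no term of order zero. By the maximum principle it is injective on $\A^0$. Its index on $M$ is zero, so $D^*$ is also injective, by the $L^2$ index theorem \cite{Ati}. By Lemma \ref{lemma negligible} with $T=0$, the module $\A^0/D\A^0$ is negligible. Thus, if $y\in\A^0$ depends $\NN$-linearly on an element of some module, the equation $Df=y$ has a unique solution on a submodule of full dimension.

For $a\in\A^{1,0}$ we have $\int da\wedge d\bar a=0$. Forms of type $(2,0)$ are self-dual, and primitive $(1,1)$-forms are anti-self-dual. As on compact surfaces \cite[Section IV.2]{BHPV}, this gives
\begin{equation}\label{eq stokes}
\Lambda\delbar a=0\quad\Longrightarrow\quad\lv\del a\rv=\lv\delbar a\rv.
\end{equation}
In particular, holomorphic forms in $\A^{1,0}$ are closed. If $a,b$ are two of them and $a+\bar b=df$ with $f\in\A^0$, then $Df=0$, so $a=b=0$. Hence $2h^{1,0}_{\delbar,\Gamma}\le b^1_\Gamma$.

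For $x$ in a submodule of full dimension of the $\square$-harmonic $(0,1)$-forms, we can solve $\Lambda\del(x+\delbar f)=0$. By \eqref{eq stokes}, $x+\delbar f$ is then the conjugate of a holomorphic form. The map $x\mapsto x+\delbar f$ is injective, so $h^{0,1}_{\delbar,\Gamma}\le h^{1,0}_{\delbar,\Gamma}$. Together with \eqref{eq BP}, this gives
\[
b^1_\Gamma=2h^{1,0}_{\delbar,\Gamma}=2h^{0,1}_{\delbar,\Gamma}.
\]
In degree $0$ both sides of \eqref{eq BP} vanish, since $D$ is injective. Equality in degrees $3$ and $4$ follows by duality, and in degree $2$ from $r^4_\Gamma=0$.

The $d^*$-closed forms in $V^1_\lambda$ form a module of dimension $b^1_\Gamma+F^1(\lambda)$. For $x$ in a submodule of full dimension there is a unique $f\in\A^0$ such that $x+df=a+\bar b$, with $a,b\in\A^{1,0}$ and $\Lambda\delbar a=0$. By \eqref{eq stokes}, $\lv\delbar a\rv=\lv\del a\rv\le\lv dx\rv$. The $(1,1)$-component of $dx$ then gives $\lv\delbar b\rv\le2\lv dx\rv$. Let $W$ be the image of $\chi_{[0,6\lambda]}(\square)$ on $(1,0)$-forms. If $a$ and $b$ are orthogonal to $W$, then, since $x\perp df$,
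\[
6\lambda\lv x\rv^2\le6\lambda(\lv a\rv^2+\lv b\rv^2)\le5\lv dx\rv^2\le5\lambda\lv x\rv^2,
\]
and $x=0$. So projecting $x+df$ onto the sum of $W$ and its complex conjugate is an injective $\NN$-linear map. Therefore $b^1_\Gamma+F^1(\lambda)\le2h^{1,0}_{\delbar,\Gamma}+2F^{1,0}(6\lambda)$, which completes the proof.
\end{proof}

\section{Open problems}\label{sec problems}

\subsection{The exponent in small dimension}
For $k<n$, the best exponent in \eqref{eq power} lies between $k/5-1$ and $k+1$, and it equals $k+1$ when $n\ge n_k$. Proposition \ref{prop surfaces} shows that the intersection form can improve the estimate near the middle degree.

\begin{problem}
Determine the best exponent in \eqref{eq power} for $k\ge2$ and $k\le n<n_k$.
\end{problem}

\subsection{Bounded inverses}
The maps in Theorem \ref{thm ddbar}(c) are isomorphisms in the weak sense. By polar decomposition, the Hilbert $\Gamma$-modules involved are then isometrically isomorphic, but our argument gives no bound on the inverses of the natural maps.

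\begin{problem}
Under the conditions of Theorem \ref{thm ddbar}, must the natural maps be surjective?
\end{problem}

\begin{thebibliography}{BHPV}

\bibitem[AT]{AT} D. Angella, A. Tomassini, \emph{On the $\del\delbar$-Lemma and Bott-Chern cohomology}, Invent. Math. 192 (2013), 71--81.

\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BP]{BP} F. Bei, R. Piovani, \emph{$L^2$ Fr\"olicher inequalities}, arXiv:2507.19385.

\bibitem[BLW]{BLW} N. Budur, Y. Liu, B. Wang, \emph{The monodromy theorem for compact K\"ahler manifolds and smooth quasi-projective varieties}, arXiv:1609.06478.

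\bibitem[CF]{CF} S. Console, A. Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups 6 (2001), 111--124.

\bibitem[CFGU]{CFGU} L. A. Cordero, M. Fern\'andez, A. Gray, L. Ugarte, \emph{Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology}, Trans. Amer. Math. Soc. 352 (2000), 5405--5433.

\bibitem[Cra]{Cra} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[Din]{Din} P. Dingoyan, \emph{Some mixed Hodge structures on $l^2$-cohomology groups of coverings of K\"ahler manifolds}, arXiv:1006.2784.

\bibitem[Fro]{Fro} A. Fr\"olicher, \emph{Relations between the cohomology groups of Dolbeault and topological invariants}, Proc. Nat. Acad. Sci. U.S.A. 41 (1955), 641--644.

\bibitem[GS]{GS} M. Gromov, M. A. Shubin, \emph{Von Neumann spectra near zero}, Geom. Funct. Anal. 1 (1991), 375--404.

\bibitem[HP]{HP} T. Holt, R. Piovani, \emph{The $L^2$ Aeppli-Bott-Chern Hilbert complex}, arXiv:2310.08993.

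\bibitem[LL]{LL} J. Lott, W. L\"uck, \emph{$L^2$-topological invariants of $3$-manifolds}, Invent. Math. 120 (1995), 15--60.

\bibitem[Lu]{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Paj]{Paj} A. Pajitnov, \emph{Twisted monodromy homomorphisms and Massey products}, arXiv:1701.06677.

\bibitem[Pio]{Pio} R. Piovani, \emph{An $L^2$-$\del\delbar$-Lemma on a class of complete K\"ahler manifolds}, arXiv:2602.08831.

\bibitem[Po]{Po} D. Popovici, \emph{Adiabatic limit and the Fr\"olicher spectral sequence}, Pacific J. Math. 300 (2019), 121--158.

\bibitem[Sh]{Sh} M. A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque 207 (1992), 35--108.

\bibitem[V]{V} J. Varouchas, \emph{Propri\'et\'es cohomologiques d'une classe de vari\'et\'es analytiques complexes compactes}, Lecture Notes in Math. 1198, Springer, 1986, 233--243.

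\end{thebibliography}

\end{document}
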